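# A short proof that every finite group of ball automorphisms is a Hermitian invariant group

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Angelo and Xiao proved that every finite subgroup $G$ of $\operatorname{Aut}(\mathbb B^n)$ is the Hermitian invariant group of a rational proper map between balls, and of a polynomial one if $G$ is unitary. We give a short elementary proof by writing the map down. The proof uses no invariant theory, perturbation argument, normal form or Lie theory. The map has degree at most $|G|+3$, which is within $2$ of the best possible bound in terms of $|G|$.

## 1. Introduction

Let $\mathbb B^n$ be the unit ball of $\mathbb C^n$, where $n\ge1$. The *Hermitian invariant group* of a proper holomorphic map $f:\mathbb B^n\to\mathbb B^N$ is

$$\Gamma_f=\{\gamma\in\operatorname{Aut}(\mathbb B^n): f\circ\gamma=\psi\circ f\ \text{ for some }\psi\in\operatorname{Aut}(\mathbb B^N)\}.$$

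**Theorem.** *Let $G$ be a finite subgroup of $\operatorname{Aut}(\mathbb B^n)$. For some $N$ there is a rational proper map $f:\mathbb B^n\to\mathbb B^N$, of degree at most $|G|+3$, with $\Gamma_f=G$. If $G\subset \mathbf U(n)$, then $f$ may be chosen to be a polynomial.*

Without the degree bound, this is the main result of D'Angelo and Xiao [DX, Theorem 6.2].

### Previous proofs

I know of two proofs.

D'Angelo and Xiao take generators of the algebra of $G$-invariant polynomials, which exist by Noether's theorem. They separate the degrees of these generators with tensor powers, and complete a small multiple of the result to a proper map by factoring a positive Hermitian form. They exclude non-unitary symmetries with [DX, Theorem 3.2], which rests on the transformation law for the Hermitian form of a map, a bound on the degree of its denominator, and the Schwarz lemma.

Grundmeier and Lebl [GL] gave a more streamlined construction. It realizes every subgroup of $\mathbf U(n)$, finite or not, that is the stabilizer of finitely many real polynomials. For a finite group, those polynomials must still be supplied. The construction merges them into one polynomial $\rho$, adds $\varepsilon(1-\|z\|^2)\rho$ to a positive Hermitian form, and factors the sum. Non-unitary symmetries are excluded with Lebl's normal form [L], whose proof uses the Cima–Suffridge theorem and a mountain pass argument.

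### What is new

Each of the three main steps of these proofs is replaced by a direct argument of a few lines.

| Task | [DX] | [GL] | Here |
|---|---|---|---|
| Encode $G$ | Noether's theorem and separation of degrees | Given invariants and separation of degrees | Multiply the $G$-translates of one fixed quadratic |
| Obtain a proper map | Perturb and factor a Hermitian form | Perturb and factor a Hermitian form | Use the parallelogram law and expand a product |
| Show $\Gamma_f\subset\mathbf U(n)$ | [DX, Theorem 3.2] | The normal form of [L] | Use the chain rule, since $df$ vanishes only at $0$ |

For unitary $G$, the result is a closed formula for $f$ in terms of the matrices in $G$. The formula gives the degree bound, which bears on the question in [DX, Section 6] of the least degree needed to realize $G$.

### What is assumed

We use unique factorization of real polynomials and two textbook facts about the ball [R, Section 2.2].

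**(A)** An automorphism of a ball that fixes $0$ is unitary.

**(B)** The group $\operatorname{Aut}(\mathbb B^n)$ acts transitively by linear fractional maps. If $g\in\operatorname{Aut}(\mathbb B^n)$ and $a_g=g^{-1}(0)$, then

$$1-\|g(z)\|^2=\frac{(1-\|a_g\|^2)(1-\|z\|^2)}{|1-\langle z,a_g\rangle|^2}.$$

Fact (B) is needed only in Step 4. No result of [DX], [GL] or [L] is used.

## 2. Proof of the theorem

In Steps 1–3 we assume $G\subset\mathbf U(n)$. Put $m=|G|$ and $t=\|z\|^2$, and define

$$r(z)=\sum_{j=1}^n\frac jn\,|z_j-1|^2,\qquad P(z)=\prod_{g\in G}r(gz),\qquad R(z)=(2t+2n)^m .$$

### Step 1. The map

Call a finite sum $\sum|p_k|^2$, where the $p_k$ are holomorphic polynomials, a *squared norm*. Sums and products of squared norms are squared norms. The functions $t$, $r$, $P$ and

$$s(z)=\sum_{j=1}^n\Big(|z_j+1|^2+\big(1-\tfrac jn\big)|z_j-1|^2\Big)$$

are squared norms. The parallelogram law gives $r+s=2t+2n$. Since $G$ preserves $t$,

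$$R(z)=\prod_{g\in G}\big(r(gz)+s(gz)\big).$$

Expand this product. One term is $P$, and every other term is a squared norm, so $R-P$ is a squared norm. Hence

$$1+(R-P)+tP=\sum_k|F_k|^2,$$

where $F_1=1$ and each $F_k$ is a product of at most $m+1$ affine functions. Define

$$f(z)=c\,\big(z_iz_jF_k(z)\big)_{i,j,k},\qquad c=\big(1+(2+2n)^m\big)^{-1/2},$$

where $i$ and $j$ run independently from $1$ to $n$. This is a polynomial map into some $\mathbb C^N$, of degree at most $m+3$, and

$$\|f\|^2=c^2t^2\big(1+R-(1-t)P\big).\tag{1}$$

By (1), $\|f\|\le t$ when $t\le 1$, with equality when $t=1$. So $f:\mathbb B^n\to\mathbb B^N$ is proper.

### Step 2. $\Gamma_f=\{U\in\mathbf U(n):P\circ U=P\}$

The map $f$ has no constant or linear terms, and $cz_1^2,\dots,cz_n^2$ are among its components. So its derivative $df(z)$ is the zero matrix exactly when $z=0$.

Suppose $f\circ\gamma=\psi\circ f$ for automorphisms $\gamma$ and $\psi$. Differentiating at $0$ gives

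$$df(\gamma(0))\,d\gamma(0)=d\psi(0)\,df(0)=0 .$$

Since $d\gamma(0)$ is invertible, $\gamma(0)=0$. Then $\psi(0)=\psi(f(0))=f(\gamma(0))=0$. By (A), both $\gamma$ and $\psi$ are unitary. Thus $\gamma$ preserves $t$, $R$ and $\|f\|^2$, and (1) gives $P\circ\gamma=P$.

Conversely, suppose $U$ is unitary and $P\circ U=P$. Then $\|f\circ U\|^2=\|f\|^2$ by (1). Write $f=\sum a_\alpha z^\alpha$ and $f\circ U=\sum b_\alpha z^\alpha$. Comparing coefficients of $z^\alpha\bar z^\beta$ gives $\langle a_\alpha,a_\beta\rangle=\langle b_\alpha,b_\beta\rangle$ for all $\alpha,\beta$. So $a_\alpha\mapsto b_\alpha$ extends to a unitary map $\psi$ of $\mathbb C^N$, and $f\circ U=\psi\circ f$.

### Step 3. A unitary map $U$ preserves $P$ if and only if $U\in G$

If $U\in G$, then $U$ permutes the factors of $P$.

Conversely, suppose $P\circ U=P$. The real polynomial $r$ on $\mathbb C^n=\mathbb R^{2n}$ has degree two and vanishes only at $(1,\dots,1)$. It is therefore irreducible over $\mathbb R$, since a factor of degree one would vanish on a hyperplane. Hence $r\circ U$ and all the $r\circ g$ are irreducible too.

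Now $r\circ U$ divides $P\circ U=P$. By unique factorization, $r\circ U=\lambda\,(r\circ g)$ for some $g\in G$ and some constant $\lambda$. Evaluating at $0$ gives $\lambda=1$. So the unitary map $W=Ug^{-1}$ satisfies $r\circ W=r$.

Comparing quadratic terms shows that $W$ commutes with $\operatorname{diag}(1,2,\dots,n)$, so $W$ is diagonal. It also fixes $(1,\dots,1)$, the only zero of $r$. Thus $W=I$ and $U=g\in G$.

Steps 1–3 prove the theorem for $G\subset\mathbf U(n)$.

### Step 4. Arbitrary finite groups

Let $G\subset\operatorname{Aut}(\mathbb B^n)$ be finite. It is classical that $G$ has a fixed point, and we include a proof. By (B),

$$\Phi(z):=\sum_{g\in G}\frac1{1-\|g(z)\|^2}=\frac{Q(z)}{1-\|z\|^2},\qquad\text{where}\quad Q(z)=\sum_{g\in G}\frac{|1-\langle z,a_g\rangle|^2}{1-\|a_g\|^2}.$$

The function $\Phi$ is $G$-invariant and tends to infinity at the sphere, so it attains a minimum $\mu>0$. Its minimum points are the zeros in $\mathbb B^n$ of $Q(z)+\mu\|z\|^2-\mu$. This last function is nonnegative and strictly convex on $\mathbb B^n$, so it has only one zero $b$ there. Hence $G$ fixes $b$.

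Choose $\chi\in\operatorname{Aut}(\mathbb B^n)$ with $\chi(b)=0$. By (A), $\chi G\chi^{-1}\subset\mathbf U(n)$. Let $f_0$ be the map given by Steps 1–3 for this group, and put $f=f_0\circ\chi$. Then $f$ is rational and proper, of degree at most $|G|+3$. The equation $f\circ\gamma=\psi\circ f$ is equivalent to $f_0\circ(\chi\gamma\chi^{-1})=\psi\circ f_0$. Therefore $\Gamma_f=\chi^{-1}\Gamma_{f_0}\chi=G$. ∎

## 3. Complements

Nothing in this section is needed for the theorem.

**An example.** For $n=1$ and $G=\{\pm1\}$, the construction gives

$$f(z)=\frac{z^2}{\sqrt{17}}\Big(1,\ (z-1)^2,\ (z+1)^2,\ z^2-1,\ z(z^2-1)\Big).$$

**Infinite groups.** Steps 1 and 2 produce a proper map whose group is the unitary stabilizer of $P$ whenever $P$ and $R-P$ are squared norms. Let $\rho$ be any real polynomial, and now let $m$ be any integer at least its degree. The function $R=(2t+2n)^m$ is a combination, with positive coefficients, of all $|z^\alpha|^2$ with $|\alpha|\le m$. So, as in [GL], both $R/2\pm\varepsilon\rho$ are squared norms for small $\varepsilon>0$. Taking $P=R/2+\varepsilon\rho$ gives

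$$\Gamma_f=\{U\in\mathbf U(n):\rho\circ U=\rho\}.$$

Thus the realization theorem of Grundmeier and Lebl also follows without the normal form.

**The degree.** The degree of a rational map $p/q$ in lowest terms is $\max(\deg p,\deg q)$. For every $n$ and every group order, the bound $|G|+3$ can be lowered by at most $2$.

**Proposition.** *Let $G=\{\omega I:\omega^m=1\}\subset\mathbf U(n)$. Every rational proper map $f:\mathbb B^n\to\mathbb B^N$ with $\Gamma_f=G$ has degree at least $m+1$.*

*Proof.* Suppose the degree is at most $m$. Composing with a target automorphism changes neither the degree nor $\Gamma_f$. So we may write $f=p/q$ in lowest terms with $p(0)=0$ and $q(0)=1$.

For $g\in G$ we have $f\circ g=\psi\circ f$, where $\psi$ fixes $0$ and is therefore unitary. Uniqueness of lowest terms gives $q\circ g=q$ and $p\circ g=\psi\circ p$. Thus $H=|q|^2-\|p\|^2$ is $G$-invariant.

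Since $f$ is proper, $H$ vanishes on the sphere. So $H=(1-\|z\|^2)u$, where $u$ is a $G$-invariant polynomial of degree at most $m-1$ in each of $z$ and $\bar z$. For each monomial $z^\alpha\bar z^\beta$ of $u$, invariance makes $|\alpha|-|\beta|$ a multiple of $m$, and the degree bound then forces $|\alpha|=|\beta|$. Hence $H$ is invariant under every rotation $z\mapsto e^{i\theta}z$.

The terms of $H$ that do not involve $\bar z$ add up to $q$, so $q=1$. Then $f$ is a polynomial and $\|f\|^2=1-H$ is invariant under these rotations. The comparison of coefficients in Step 2 puts all of them in $\Gamma_f$, which contradicts $\Gamma_f=G$. ∎

## Sources of the ideas

Replacing $P$ by $tP$ in Step 1 is D'Angelo's partial tensor product operation [D]. Formula (1), a radial function plus a multiple of $(1-t)$ times an invariant, has the shape used in [GL]. That paper also pins down the origin as a unique critical point, although of Lebl's exhaustion function and not of the map itself. The comparison of coefficients in Step 2 is standard [D].

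Forming an invariant as a product over the group is classical. Step 3 is in the spirit of Isaacs's theorem [I] that a finite linear group over an infinite field is the stabilizer of a finite set. Step 4 is the reduction used in [DX], with the appeal to Lie theory replaced by a version of É. Cartan's center of mass argument.
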